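# Uniform stationary phase at the endpoint regularity, with the power 3/4 of the Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Oh proved the uniform bound $|\int e^{i\lambda\Phi}\psi|\lesssim L^{-1}\lambda^{-d/2}$ for phases with injective gradient and Hessian determinant at least $L$ in absolute value. They assumed $\Phi\in C^s$ with $s>d/2+1$, and $\psi\in C^{[d/2]+1}$. We determine the exact Hölder regularity needed for such a bound: for $d\ge3$ it is $\Phi\in C^{d/2+1}$ and $\psi\in C^{d/2}$. At this regularity we also replace $L^{-1}$ by $L^{-3/4}$ for all $d\ge4$, and by $L^{-5/6}$ for $d=3$. These powers are optimal for $d=3,4$ and within $1/(2d)$ of optimal for $d\ge5$. The power $L^{-1/2}$ suggested by Alazard, Burq and Zuily fails for every $d\ge2$. Without injectivity, we improve the known factor $L^{-d-1}$ to $L^{-3/4-3/d-\varepsilon}$ for $d\ge4$.

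## 1. Introduction

Let $B$ be the open unit ball of $\mathbb R^d$. We assume $d\ge2$, since van der Corput's lemma is available when $d=1$. Fix $\epsilon_0\in(0,1)$. A *phase* is a real function $\Phi$ on $B$, and an *amplitude* is a complex function $\psi$ supported in $\{|x|\le1-\epsilon_0\}$. Put
$$I(\lambda)=\int e^{i\lambda\Phi(x)}\psi(x)\,dx .$$

For $t=k+\beta$, with $k\ge0$ an integer and $0<\beta\le1$, write $C^t=C^{k,\beta}(B)$. For integer $t$ this contains the functions with $t$ bounded continuous derivatives. The $C^0$ norm is the supremum norm. Let $H$ be the Hessian of $\Phi$, and set
$$P_s=\sum_{|\gamma|=2}\|\partial^\gamma\Phi\|_{C^{s-2}},\qquad L=\inf_B|\det H| .$$
Then $\|H\|\le P_s$, so $P_s^d/L\ge1$.

### Previous results

Suppose that $\nabla\Phi$ is injective and $L>0$. Alazard, Burq and Zuily [1, Theorem 3] proved
$$|I(\lambda)|\le C\lambda^{-d/2}L^{-1}\big(1+P_s^{d/2}\big)\|\psi\|_{C^a}\qquad(\lambda\ge1)\tag{1.1}$$
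with $s=d+2$ and $a=d+1$. Lee and Oh [6, Theorem 1.2] proved (1.1) for $s>d/2+1$ and $a=[d/2]+1$.

Without injectivity, both papers give the factor $L^{-d-1}$ in place of $L^{-1}$, with a larger power of $P_s$; see [1, Theorem 1] and [6, Remark 1]. To my knowledge these are the best previous results under these hypotheses.

Remark 5 of [1] notes that the powers of $L$ do not seem optimal, and that classical stationary phase suggests $L^{-1/2}$. Gressman [5] studied a related planar problem, in which the amplitude is cut off to the region where $|\det H|$ has a given size.

### New results

**Theorem 1.** *Let $s\ge d/2+1$ and $s>2$, and put*
$$\theta=\max\Big\{\frac{s}{2s-2},\ \frac34\Big\}<1 .$$
*Let $\Phi\in C^s$ have injective gradient and $L>0$, and let $\psi\in C^{d/2}$. Then for all $\lambda>0$,*
$$|I(\lambda)|\le C\,(\lambda P_s)^{-d/2}\Big(\frac{P_s^d}{L}\Big)^{\theta}\|\psi\|_{C^{d/2}},\tag{1.2}$$
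*where $C$ depends only on $d,s,\epsilon_0$.*

Replacing $\theta$ by $1$ weakens (1.2) and gives (1.1). So Theorem 1 improves the theorem of Lee and Oh in the regularity of the amplitude, in the power of $L$, and, for $d\ge3$, in the regularity of the phase. For $d\ge4$ we always have $\theta=3/4$.

**Theorem 2 (sharpness).** *Let $s\ge2$ and $a\ge0$.*

(a) *Suppose that $a<d/2$, or $s<d/2+1$, or $d=s=2$. Then there are smooth phases and amplitudes, depending on $\lambda$, with $P_s$ and $\|\psi\|_{C^a}$ bounded and $\frac12\mathrm{Id}\le H\le\frac32\mathrm{Id}$, such that $\lambda^{d/2}|I(\lambda)|\to\infty$.*

(b) *Fix a smooth amplitude $\psi\ge0$ with $\psi(0)>0$. Suppose that (1.2) holds, with an exponent $\vartheta$ in place of $\theta$, for all $\lambda\ge1$ and all smooth phases with injective gradient and $L>0$. Then*
$$\vartheta\ge\max\Big\{\frac{s}{2s-2},\ \frac34-\frac1{2d}\Big\}.$$

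By (a), none of the regularity assumptions of Theorem 1 can be lowered in the Hölder scale.

By (b), the exponent $\theta$ is optimal whenever $s\le3$. This includes the endpoints $(d,s,\theta)=(3,\frac52,\frac56)$ and $(4,3,\frac34)$. No exponent below $3/4$ works in all dimensions, however many derivatives are assumed. The exponent $1/2$ fails for every $d\ge2$ and every finite $s$.

**Theorem 3 (no injectivity).** *If injectivity is dropped from Theorem 1, then (1.2) still holds with $\theta$ replaced by*

- *$\dfrac12+\dfrac1{s-2}$, if $s\le3$;*
- *any number greater than $\dfrac34+\dfrac{3}{2(s-1)}$, if $s>3$, with $C$ depending also on that number.*

At $s=d/2+1$, the previous exponent $d+1$ becomes $5/2$ for $d=3$, $3/2$ for $d=4$, and $3/4+3/d+\varepsilon$ for $d\ge5$. In particular, for $d\ge13$ the estimate of Lee and Oh holds without the injectivity hypothesis.

I do not determine the optimal exponent in Theorem 1 for fixed $d$ and $s>3$. The exponents in Theorem 3 are shown to be optimal only in the limit $d\to\infty$.

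### Method

As in [6], we decompose the integral into wave packets. Our packets are adapted to the Hessian. For $s\ge3$ their shapes are those of the nonisotropic balls of Gressman [4], who also used them to bound oscillatory integrals by non-oscillatory ones. We estimate each packet by a high-order finite difference, which uses very little smoothness.

The main new ingredient is a packing inequality for almost critical points (Lemma 6). It bounds the sum of a positive power of their regularized Hessian determinants, while injectivity bounds the sum of the reciprocals. Hölder's inequality between these two bounds produces $\theta$.

## 2. Reduction and notation

Theorems 1 and 3 follow from a statement that assumes nothing about $\det H$.

**Proposition 4.** *Let $s,\theta$ be as in Theorem 1. Suppose that $P_s\le1$, $\|\psi\|_{C^{d/2}}\le1$, $K\ge1$, and*
$$|\{x\in B:|\nabla\Phi(x)|\le t\}|\le Kt^d\quad\text{for all }t>0.\tag{2.1}$$
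*Then $|I(\lambda)|\le C(d,s,\epsilon_0)K^\theta\lambda^{-d/2}$ for all $\lambda>0$.*

**Proof of Theorem 1 from Proposition 4.** Replace $(\lambda,\Phi)$ by $(\lambda P_s,\Phi/P_s)$ and normalize $\psi$. We may then assume $P_s=\|\psi\|_{C^{d/2}}=1$, so that $L\le1$. If every fibre of $\nabla\Phi$ has at most $m$ points, the area formula gives $L\,|\{|\nabla\Phi|\le t\}|\le m|B|t^d$. Hence (2.1) holds with
$$K=(1+|B|)\,m/L.\tag{2.2}$$
Take $m=1$. ∎

In Sections 2–6 we assume $P_s\le1$ and $\|\psi\|_{C^{d/2}}\le1$. Implicit constants depend only on $d,s,\epsilon_0$ unless stated otherwise. Put
$$F=\nabla\Phi,\qquad \sigma=\min(s,3),\qquad \alpha=\sigma-2\in(0,1],\qquad\text{so that}\quad\theta=\frac{\sigma}{2(1+\alpha)} .$$
Let $|H|=(H^2)^{1/2}$, with eigenvalues $1\ge\mu_1\ge\dots\ge\mu_d\ge0$. Let $e_1(x),\dots,e_d(x)$ be an orthonormal basis with $H(x)e_i=h_ie_i$ and $|h_i|=\mu_i(x)$. For $x,y\in B$,
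$$\|H(x)-H(y)\|+\big\||H(x)|-|H(y)|\big\|+|\mu_i(x)-\mu_i(y)|\lesssim|x-y|^\alpha,\tag{2.3}$$
$$|F(y)-F(x)-H(x)(y-x)|\lesssim|x-y|^{1+\alpha}.\tag{2.4}$$

The first term of (2.3) and the bound (2.4) come from $P_s\le1$. For the second term, let $X,Y$ be symmetric matrices with orthonormal eigenbases $(u_i),(v_j)$ and eigenvalues $(\xi_i),(\eta_j)$. Then
$$\langle(|X|-|Y|)u_i,v_j\rangle=(|\xi_i|-|\eta_j|)\,u_i\cdot v_j,\qquad \langle(X-Y)u_i,v_j\rangle=(\xi_i-\eta_j)\,u_i\cdot v_j .$$
So $|X|-|Y|$ has Hilbert–Schmidt norm at most that of $X-Y$. The third term follows from the min–max principle.

For $0<\ell\le1$, define the regularized determinant
$$D_\ell(x)=\prod_{i=1}^d\big(\mu_i(x)+\ell^\alpha\big).$$

## 3. A packing inequality

**Lemma 5.** *For every orthonormal basis $e_1,\dots,e_d$ there is a permutation $\tau$ of $\{1,\dots,d\}$ such that, for all $0\le k\le d$ and $w=(w_1,\dots,w_d)\in\mathbb R^d$,*
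$$|w|\le C_d\Big(\sum_{i\le k}|w\cdot e_i|+\sum_{i>k}|w_{\tau(i)}|\Big).$$

*Proof.* Consider the matrix with rows $e_i$. We choose sets of columns $J_d\supset\dots\supset J_0$ with $\#J_k=k$. Let $m_k$ be the minor formed by the first $k$ rows and the columns $J_k$, with $m_0=1$.

We have $|m_d|=1$. Expanding $m_k$ along its last row shows that $J_{k-1}$ can be chosen with $|m_{k-1}|\ge|m_k|/k$. Thus $|m_k|\ge1/d!$ for all $k$.

Define $\tau$ by $\{\tau(k)\}=J_k\setminus J_{k-1}$. The linear map
$$w\mapsto(w\cdot e_1,\dots,w\cdot e_k,w_{\tau(k+1)},\dots,w_{\tau(d)})$$
has entries bounded by $1$ and determinant $\pm m_k$. Cramer's rule bounds its inverse. ∎

**Lemma 6.** *Let $0<\ell\le1$. Let $X\subset B$ be an $\ell$-separated set on which $|F|\le A\ell^{1+\alpha}$. Then*
$$\sum_{x\in X}D_\ell(x)^{1/\alpha}\le C(d,s,A).$$

*Proof.* Constants in this proof may depend on $A$. Put $R_i(x)=(\mu_i(x)+\ell^\alpha)^{1/\alpha}$. These numbers are bounded and nonincreasing in $i$. After splitting $X$ into $d!$ classes, we may assume that one permutation $\tau$ serves in Lemma 5 for all the bases $(e_i(x))$, $x\in X$.

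We claim that, for a small constant $c>0$, the boxes
$$\{z:\ |z_{\tau(i)}-x_{\tau(i)}|<cR_i(x)\text{ for all }i\},\qquad x\in X,$$
are pairwise disjoint. They lie in a ball of bounded radius and have volumes $(2c)^dD_\ell(x)^{1/\alpha}$, so the claim proves the lemma.

Let $x\ne y$ be in $X$, and put $w=y-x$ and $t=|w|\ge\ell$. By (2.4), $|H(x)w|\lesssim t^{1+\alpha}$. Also $\ell^\alpha|w|\le t^{1+\alpha}$. Hence
$$R_i(x)^\alpha\,|w\cdot e_i(x)|\le C_1t^{1+\alpha}\qquad(1\le i\le d).$$
Fix $\Lambda$ with $dC_dC_1\Lambda^{-\alpha}\le\frac12$. Let $k$ be the number of indices $i$ with $R_i(x)\ge\Lambda t$. Then $C_d\sum_{i\le k}|w\cdot e_i(x)|\le t/2$.

By Lemma 5 there is therefore an index $i>k$ with $|w_{\tau(i)}|\ge t/(2dC_d)$. For this index $R_i(x)<\Lambda t$, and (2.3) gives $R_i(y)\lesssim t$. Thus $|w_{\tau(i)}|\ge c(R_i(x)+R_i(y))$, which proves the claim. ∎

## 4. The measure of the nearly stationary sets

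Put $B'=\{|x|<1-\epsilon_0/2\}$ and $\ell_*=\epsilon_0/(30d)$. For $0<\ell\le\ell_*$ and $0<\kappa\le1$, let $E(\ell,\kappa)$ be the set of $x\in B'$ such that
$$|F(x)\cdot v|^2\le\ell^\sigma\big(\kappa\langle|H(x)|v,v\rangle+\ell^\alpha|v|^2\big)\quad\text{for all }v\in\mathbb R^d.\tag{4.1}$$
The parameter $\kappa$ will prevent a logarithmic loss at the endpoint when $d=3,4$.

**Lemma 7.** *Assume (2.1), and put $u=K\ell^{d(1+\alpha)}$. Then*
$$|E(\ell,\kappa)|\lesssim\kappa^{1/2}u^\theta+\min(1,u).$$

*Proof.* Write $E=E(\ell,\kappa)$ and $D=D_\ell$. Let $X$ be a maximal $(2\sqrt{2d}+2)\ell$-separated subset of $E$. For $x\in X$, with $e_i,h_i,\mu_i$ taken at $x$, put
$$m_i=\mu_i+\ell^\alpha,\qquad b_i=\ell^{\sigma/2}(\kappa\mu_i+\ell^\alpha)^{1/2}.$$
Then $|F(x)\cdot e_i|\le b_i$ and $\ell^{1+\alpha}\le b_i\le\ell^{\sigma/2}m_i^{1/2}$.

*Step 1: sums of powers of $D$.* Define
$$x^*=x-\sum_{i:\ \mu_i\ge\ell^\alpha}\frac{F(x)\cdot e_i}{h_i}\,e_i .$$
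Each coefficient has absolute value at most $\ell^{\sigma/2}(2/\mu_i)^{1/2}\le\sqrt2\,\ell$. So $|x^*-x|\le\sqrt{2d}\,\ell$, and the open balls $B(x^*,\ell)$, $x\in X$, are disjoint and contained in $B$. Moreover,
$$F(x)+H(x)(x^*-x)=\sum_{i:\ \mu_i<\ell^\alpha}(F(x)\cdot e_i)e_i=O(\ell^{1+\alpha}).$$

Consider the open ellipsoid with centre $x^*$ and semi-axes $\ell^{1+\alpha}m_i^{-1}e_i$. It lies in $B(x^*,\ell)$ and has volume $|B|\ell^{d(1+\alpha)}/D(x)$. By the last display and (2.4), $|F|\lesssim\ell^{1+\alpha}$ on it. Hence (2.1) gives
$$\sum_{x\in X}D(x)^{-1}\lesssim K.\tag{4.2}$$

Lemma 6 applies to the points $x^*$, and $D(x^*)\approx D(x)$ by (2.3). So $\sum_X D^{1/\alpha}\lesssim1$. Since $-\theta+(1-\theta)/\alpha=-1/2$, Hölder's inequality gives
$$\sum_XD^{-1/2}\le\Big(\sum_XD^{-1}\Big)^{\theta}\Big(\sum_XD^{1/\alpha}\Big)^{1-\theta}\lesssim K^\theta.\tag{4.3}$$

*Step 2: the part of $E$ near $x\in X$.* Let $z\in E$ satisfy $|z-x|\le(2\sqrt{2d}+2)\ell$. By (4.1) and (2.3), $|F(z)\cdot e_i|\lesssim b_i$. Then (2.4) gives $\mu_i|(z-x)\cdot e_i|\lesssim b_i$. Also $\ell^\alpha|z-x|\lesssim b_i$. Therefore
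$$|(z-x)\cdot e_i|\lesssim b_i/m_i .$$
Expanding the product shows that $\prod_i(\kappa\mu_i+\ell^\alpha)\le\kappa D(x)+\ell^{d\alpha}$. So the set of such $z$ has measure
$$\lesssim\prod_i\frac{b_i}{m_i}\le\kappa^{1/2}\ell^{d\sigma/2}D(x)^{-1/2}+\ell^{d(1+\alpha)}D(x)^{-1}.$$

These sets cover $E$, by maximality of $X$. Sum over $X$ using (4.2), (4.3) and $d\sigma/2=d(1+\alpha)\theta$. This gives $|E|\lesssim\kappa^{1/2}u^\theta+u$. Finally, $|E|\le|B|$. ∎

## 5. The oscillatory estimate

Put $r=\lambda^{-1/\sigma}$ and $p=d\sigma/2$, so that $r^p=\lambda^{-d/2}$. If $r>\ell_*$, Proposition 4 follows from $|I(\lambda)|\lesssim1$. So assume $r\le\ell_*$. Let $j_*$ be the largest integer with $2^{j_*}r\le\ell_*$, and put
$$E_j=E(2^jr,\,2^{-j}),\qquad0\le j\le j_* .$$

**Lemma 8.** *We have*
$$|I(\lambda)|\lesssim\lambda^{-d/2}+\sum_{j=0}^{j_*}2^{-jp}|E_j| .$$

*Proof. Step 1: decomposition.* Fix $\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{n\in\mathbb Z^d}\eta(\cdot-n)=1$. Consider the points $\nu\in r\mathbb Z^d$ for which $\eta((\cdot-\nu)/r)\psi\not\equiv0$. For these, the ball $U_\nu=B(\nu,12dr)$ lies in $B'$. Define
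$$G_\nu=\lambda|H(\nu)|+r^{-2}\mathrm{Id},\qquad\|v\|_\nu=|G_\nu^{1/2}v| .$$
Then $|v|\le r\|v\|_\nu$. Since $\lambda r^\alpha=r^{-2}$, Cauchy–Schwarz and (2.3) give
$$\lambda|\langle H(y)v,w\rangle|\lesssim\|v\|_\nu\|w\|_\nu\qquad(y\in U_\nu).\tag{5.1}$$

For $n\in\mathbb Z^d$, put
$$\chi_{\nu,n}(x)=\eta\Big(\frac{x-\nu}r\Big)\,\eta(G_\nu^{1/2}x-n),\qquad T_{\nu,n}=G_\nu^{-1/2}\big(n+(-1,1)^d\big),$$
and keep only the pairs with $\chi_{\nu,n}\not\equiv0$. Then $\operatorname{supp}\chi_{\nu,n}\subset T_{\nu,n}\subset B(\nu,3\sqrt d\,r)$. For fixed $\nu$ the sets $T_{\nu,n}$ overlap at most $2^d$ times, so the whole family has bounded overlap. Also
$$|\partial_v^m\chi_{\nu,n}|\le C_m\|v\|_\nu^m,\qquad I(\lambda)=\sum_{\nu,n}I_{\nu,n},\qquad I_{\nu,n}:=\int e^{i\lambda\Phi}\psi\chi_{\nu,n}.\tag{5.2}$$

Fix $(\nu,n)$, and write $T,\chi$ for $T_{\nu,n},\chi_{\nu,n}$. In Steps 2 and 3 we prove that, for $0\le j\le j_*$,
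$$T\not\subset E_j\quad\Longrightarrow\quad|I_{\nu,n}|\lesssim2^{-jp}|T|.\tag{5.3}$$

*Step 2: a short half-period.* Let $z\in T\setminus E_j$. Choose a vector $v$ that violates (4.1) at $z$, and scale it so that $\lambda F(z)\cdot v=\pi$. Since $(2^jr)^\sigma=2^{j\sigma}/\lambda$, the violation reads
$$2^{j(\sigma-1)}\lambda\langle|H(z)|v,v\rangle+2^{2j(\sigma-1)}r^{-2}|v|^2<\pi^2 .$$
Using (2.3) to compare $|H(z)|$ with $|H(\nu)|$, we get
$$|v|\le\pi r\,2^{-j(\sigma-1)},\qquad\delta:=\|v\|_\nu\lesssim2^{-j/2}.$$
Let $N=3d$. Since $r\le2^{-j}$, $s\ge\sigma$ and $s-1\ge d/2$, we have
$$\delta^N\lesssim2^{-jp},\qquad|v|^{d/2}\lesssim2^{-jp},\qquad\lambda|v|^s\lesssim r^{s-\sigma}2^{-js(\sigma-1)}\le2^{-j\sigma(s-1)}\le2^{-jp}.\tag{5.4}$$

*Step 3: finite differences.* Put $\phi(x)=\lambda(\Phi(x)-F(z)\cdot x)$ and $f=e^{i\phi}\psi\chi$, extended by zero. Write $\Delta_vf=f(\cdot+v)-f$. Translation by $v$ changes the sign of $e^{i\lambda F(z)\cdot x}$, so
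$$I_{\nu,n}=(-2)^{-N}\int e^{i\lambda F(z)\cdot x}\,\Delta_v^Nf(x)\,dx .$$
The integrand vanishes outside $\bigcup_{m=0}^N(T-mv)$, a set of measure at most $(N+1)|T|$. Fix $x$ in this set. Then $\|x-z\|_\nu\lesssim1$, and $x+tv\in U_\nu$ for $0\le t\le N$.

Let $q_1(t)$ and $q_2(t)$ be the Taylor polynomials at $t=0$ of $\phi(x+tv)$ and $\psi(x+tv)$, of degrees $\lceil s\rceil-1$ and $\lceil d/2\rceil-1$ respectively. Put
$$g(t)=e^{iq_1(t)}q_2(t)\chi(x+tv).$$
Since $q_1$ is real, Taylor's theorem gives
$$|f(x+tv)-g(t)|\lesssim\lambda|v|^s+|v|^{d/2}\qquad(0\le t\le N).\tag{5.5}$$

We now bound the coefficients of $q_1$ and $q_2$. By (5.1),
$$|\partial_v\phi(x)|=\lambda|(F(x)-F(z))\cdot v|\lesssim\delta,\qquad|\partial_v^2\phi(x)|\lesssim\delta^2 .$$
For $3\le m<s$ we have $|\partial_v^m\phi(x)|\lesssim\lambda|v|^m\le\lambda r^m\delta^m\le\delta^m$. For $0\le m<d/2$ we have $|\partial_v^m\psi(x)|\lesssim|v|^m\le\delta^m$.

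Since $\delta\lesssim1$, it follows that on $[0,N]$ we have $|q_2|\lesssim1$ and $|q_1^{(m)}|+|q_2^{(m)}|\lesssim\delta^m$ for $1\le m\le N$. With (5.2), the chain and product rules give $|g^{(N)}|\lesssim\delta^N$ there. So the $N$-th difference of $g$ at $0$, with step $1$, is $O(\delta^N)$. By (5.5) and (5.4),
$$|\Delta_v^Nf(x)|\lesssim\delta^N+\lambda|v|^s+|v|^{d/2}\lesssim2^{-jp}.$$
This proves (5.3).

*Step 4: summation.* Put $W=2^{-j_*p}+\sum_j2^{-jp}\mathbf 1_{E_j}$. For every $z\in T$ we have $|I_{\nu,n}|\lesssim|T|\,W(z)$:

- if $z\in E_0$, this is the trivial bound;
- if $j\ge1$ is the first index with $z\in E_j$, use (5.3) with $j-1$;
- if $z$ lies in no $E_j$, use (5.3) with $j_*$.

Averaging over $z\in T$ gives $|I_{\nu,n}|\lesssim\int_TW$. By bounded overlap, $|I(\lambda)|\lesssim\int_BW$. Finally, $2^{-j_*p}\lesssim r^p=\lambda^{-d/2}$. ∎

**Proof of Proposition 4.** Put $u_j=K(2^jr)^{d(1+\alpha)}$. Then $2^{-jp}=\lambda^{-d/2}K^\theta u_j^{-\theta}$. Lemmas 7 and 8 give
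$$\lambda^{d/2}|I(\lambda)|\lesssim1+K^\theta\sum_{j\ge0}\Big(2^{-j/2}+\min\big(u_j^{-\theta},u_j^{1-\theta}\big)\Big)\lesssim K^\theta .$$
The last sum is bounded because $0<\theta<1$ and $(u_j)$ is a geometric progression with ratio $2^{d(1+\alpha)}$. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 3

By (2.2), it suffices to bound the size of the fibres of $F$. Subtracting a linear function from $\Phi$, we need only consider $Z=F^{-1}(0)$.

**The case $s\le3$.** Apply Lemma 6 to any finite subset of $Z$, with $\ell$ sufficiently small. Since $D_\ell\ge L$, we get $\#Z\lesssim L^{-1/\alpha}$. Thus $K\lesssim L^{-1-1/\alpha}$, and $K^\theta\lesssim L^{-1/2-1/\alpha}$, as required.

**The case $s>3$.** Now $\theta=3/4$, and the result follows from (2.2) and the next lemma.

**Lemma 9.** *If $k=s-1>2$, then $\#Z\lesssim L^{-2/k}(1+\log(1/L))^d$.*

The proof uses local polynomial approximation, an idea of Yomdin [7]. We also need the Yomdin–Gromov algebraic lemma ([2, Theorem 1]; see also [3]), in the following form. Let $\Sigma\subset[0,1]^d$ have dimension $n$ and be defined by polynomial equations and inequalities whose degrees sum to at most $b$. Then $\Sigma$ is covered by the images of at most $C(d,b)$ maps $(0,1)^n\to\mathbb R^d$ of $C^1$ norm at most $1$. By rescaling we obtain:

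$(*)$ If $\Sigma\subset\mathbb R^d$ is so defined and has dimension at most $n$, its intersection with a ball of radius $R$ is covered by $C(d,b)(R/t)^n$ balls of radius $t$, for $0<t\le R$.

*Proof of Lemma 9.* Every $\mu_j$ lies in $[L,1]$. Split $Z$ into $O((1+\log(1/L))^d)$ classes, on each of which $\omega_j\le\mu_j<2\omega_j$ for fixed dyadic numbers $1\ge\omega_1\ge\dots\ge\omega_d$. Fix a nonempty class $Z'$. Then $\prod_j\omega_j\gtrsim L$. Put $\delta_0=2$ and $\delta_j=c_0\omega_j^{2/k}$ for $j\ge1$, where $c_0$ is a small constant. Note that $\delta_j\ge c_0\omega_j$.

*Claim.* Let $0\le j\le d$, $z\in Z'$ and $0<t\le\delta_j$. Then $Y=Z'\cap B(z,\delta_j)$ is covered by $O((\delta_j/t)^{d-j})$ balls of radius $t$ centred in $Y$.

The claim implies the lemma. Apply it successively with $t=\delta_{j+1}$ for $j=0,\dots,d-1$, and then with $j=d$ and $t\to0$. This gives
$$\#Z'\lesssim\prod_{j=0}^{d-1}\Big(\frac{\delta_j}{\delta_{j+1}}\Big)^{d-j}\approx\prod_{j=1}^d\delta_j^{-1}\lesssim L^{-2/k}.$$

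The claim is clear for $j=0$, so let $j\ge1$. Requiring the centres to lie in $Y$ costs only a constant factor. Let $f$ be the Taylor polynomial of $F$ at $z$ of degree $\lceil k\rceil-1$. Its second derivatives are $O(1)$ on $\{|x|\le2\}$. For $x\in Y$,
$$|f(x)|\le C\delta_j^k\le Cc_0\omega_j^2,\qquad\|Df(x)-H(x)\|\le C\delta_j^{k-1}\le Cc_0\omega_j ,$$
with $C$ independent of $c_0$.

Let $V=\operatorname{span}(e_1(x),\dots,e_j(x))$. Apply Lemma 5 to the eigenbasis in reverse order. It gives a set $J$ of $j$ coordinates such that the projection $w\mapsto w_J$ satisfies $|w_J|\gtrsim|w|$ on $V$. The matrix $H(x)$ preserves $V$, and $|H(x)v|\ge\omega_j|v|$ there. So, for small $c_0$, the map $A=Df_J(x)|_V:V\to\mathbb R^j$ is invertible, with $\|A^{-1}\|\le C/\omega_j$.

On $\{v\in V:|v|\le c_1\omega_j\}$, the map $v\mapsto v-A^{-1}f_J(x+v)$ has derivative $O(c_1)$, and its value at $0$ is $O(c_0\omega_j)$. Choose first $c_1$ and then $c_0$ small. The map is then a contraction of this ball into itself. Its fixed point shows that $x$ is within $c_1\omega_j$ of
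$$\Sigma_J=\{f_J=0,\ \det(Df_J\,Df_J^{T})>0\}.$$
Each $\Sigma_J$ is empty or a manifold of dimension $d-j$, and there are boundedly many sets $J$. So $(*)$ proves the claim for $c_0\omega_j\le t\le\delta_j$.

For $t<c_0\omega_j$, first cover $Y$ by $O((\delta_j/\omega_j)^{d-j})$ balls $B(x,c_0\omega_j)$ with $x\in Y$. Let $y,y'\in Y$ lie in one such ball. Since $F(y)=F(y')$ and $H$ is Lipschitz,
$$|H(x)(y-y')|\le Cc_0\omega_j|y-y'| .$$
For small $c_0$, the component of $y-y'$ in $V$ therefore has length at most $|y-y'|/2$. So the projection onto $V^\perp$ shrinks distances between these points by a factor of at most $2$. A $t$-separated subset of $Y\cap B(x,c_0\omega_j)$ thus has $O((\omega_j/t)^{d-j})$ points. This proves the claim. ∎

## 7. Proof of Theorem 2

### Part (a): regularity

Let $\Phi_0(x)=\frac12|x|^2+2x_1$, which has no critical point in $\overline B$. Fix a smooth amplitude $\psi_0\ge0$ with $\psi_0\not\equiv0$. We use the bound $\|e^{i\lambda\Phi_0}\|_{C^t}\le C_t\lambda^t$ for $\lambda\ge1$. Below, $c>0$ is a small constant.

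*The case $a<d/2$.* Take $\Phi=\Phi_0$ and $\psi=\lambda^{-a}e^{-i\lambda\Phi_0}\psi_0$. Then $\|\psi\|_{C^a}\lesssim1$ and $I(\lambda)=\lambda^{-a}\int\psi_0$.

*The case $2\le s<d/2+1$.* Take $\psi=\psi_0$ and $\Phi=\Phi_0+c\lambda^{-s}\sin(\lambda\Phi_0)$. Then $P_s\lesssim1$ and $H=\mathrm{Id}+O(c)$. With $\beta=c\lambda^{1-s}$,
$$e^{i\lambda\Phi}=e^{i\lambda\Phi_0}+\tfrac\beta2\big(e^{2i\lambda\Phi_0}-1\big)+O(\beta^2).$$
The two oscillating terms have rapidly decaying integrals against $\psi_0$. So $|I(\lambda)|\approx\lambda^{1-s}$ for large $\lambda$, and $s-1<d/2$.

*The case $d=s=2$.* Put
$$q(t)=t+c\,\frac{\sin t}{1+t},\qquad\Phi(x)=\lambda^{-1}q(\lambda|x|^2/2).$$
The eigenvalues of $H$ are $q'(t)$ and $q'(t)+2tq''(t)$, at $t=\lambda|x|^2/2$. Both are $1+O(c)$. Take $\psi(x)=g(|x|^2/2)$, where $g$ is smooth, has small support, and equals $1$ near $0$. In polar coordinates,
$$\frac{\lambda I(\lambda)}{2\pi}=\int_0^\infty\Big(e^{it}+\frac c2\,\frac{e^{2it}-1}{1+t}+O\big((1+t)^{-2}\big)\Big)g(t/\lambda)\,dt=-\frac c2\log\lambda+O(1).$$
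Here the oscillating terms are $O(1)$ by one integration by parts. ∎

### Part (b): the power of $L$

We use a function $h$ for which the Hessian determinant of $Q\circ h$ does not involve $Q''$. For $x\in B$, put
$$t=2+x_1\in(1,3),\qquad y=\frac{(x_3,\dots,x_d)}{t},\qquad h=\frac{x_2}t+\frac{|y|^2}2 ,$$
omitting $y$ when $d=2$. Then $(t,h,y)$ is a system of coordinates, and $dx=t^{d-1}\,dt\,dh\,dy$.

**Lemma 10.** *Let $Q$ be smooth with $Q'>0$, and let $\Phi=Q\circ h$. Then $\nabla\Phi$ is injective on $B$, and $|\det H|=Q'(h)^d\,t^{-2d}$.*

*Proof.* Differentiation gives
$$\nabla\Phi=\rho\,\big(-h-\tfrac12|y|^2,\ 1,\ y\big),\qquad\rho=Q'(h)/t>0 .$$
From $\nabla\Phi$ we recover successively $\rho$, $y$, $h$ and $t$. This proves injectivity. The three maps
$$x\mapsto(t,h,y)\mapsto(\rho,h,y)\mapsto\nabla\Phi$$
have Jacobians of absolute value $t^{1-d}$, $Q'(h)t^{-2}$ and $\rho^{d-1}$. Their product is $Q'(h)^dt^{-2d}$. ∎

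In these coordinates,
$$I(\lambda)=\int e^{i\lambda Q(u)}g(u)\,du ,$$
where $g\in C_c^\infty(\mathbb R)$ depends only on $\psi$ and satisfies $g\ge0$ and $g(0)>0$.

Put $\vartheta'=\max(\vartheta,\frac12)$. Since $P_s^d/L\ge1$, the hypothesis implies
$$\lambda^{d/2}|I(\lambda)|\lesssim L^{-\vartheta'}\tag{7.1}$$
on any family of these phases with $P_s$ bounded. We test (7.1) on two families, with a parameter $M\to\infty$.

*First family.* Let $q(u)=u+\frac12\sin u$, $Q(u)=M^{-s}q(Mu)$ and $\lambda=M^s$. Then $P_s\lesssim1$ and $L\approx M^{-d(s-1)}$. Since $e^{iq}$ is $2\pi$-periodic,
$$I(\lambda)=\int e^{iq(Mu)}g(u)\,du\longrightarrow\frac1{2\pi}\int_0^{2\pi}e^{iq(u)}\,du\cdot\int g .$$
The limit is nonzero, because
$$\operatorname{Re}\int_0^{2\pi}e^{iq(u)}\,du=-\int_0^{2\pi}\sin u\,\sin\big(\tfrac12\sin u\big)\,du<0 .$$
So (7.1) gives $sd/2\le d(s-1)\vartheta'$. Hence $\vartheta'\ge s/(2s-2)>\frac12$, and in particular $\vartheta'=\vartheta$.

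*Second family.* Let $Q(u)=M^{-2}u+u^3/3$ and $\lambda=M^3$. These phases are bounded in every $C^s$, and $L\approx M^{-2d}$. A change of variables and an integration by parts give
$$M\,I(\lambda)=\int e^{i(u+u^3/3)}g(u/M)\,du=i\int e^{i(u+u^3/3)}\frac{d}{du}\Big(\frac{g(u/M)}{1+u^2}\Big)\,du .$$
By dominated convergence, this tends to
$$g(0)\int_{-\infty}^{\infty}e^{i(u+u^3/3)}\,du=2\pi\operatorname{Ai}(1)\,g(0).$$
The limit is nonzero because the Airy function is positive on $[0,\infty)$. So (7.1) gives $\frac{3d}2-1\le2d\vartheta$, that is, $\vartheta\ge\frac34-\frac1{2d}$. ∎
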